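\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{coro}{Corollary}

\newcommand{\ps}[1]{[\![#1]\!]}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Af}{\mathbb{A}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\z}{\mathbf{z}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
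\newcommand{\cL}{\mathcal{L}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\diag}{\mathrm{Diag}}

\begin{document}

\title{On Periods and Diagonals with Logarithms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be a power series which multiplies the highest power $\log^k t$ in a
solution of a Picard--Fuchs equation coming from cohomology of degree $d$. We
show that, for some $b\ge1$, the series $t^bf(t^b)$ is the diagonal of
\[
R(x_1,\dots,x_m)\,\log^{\,d-k}(1-x_1)
\]
with $R$ rational. The two cases where no logarithm is left, $d=0$ and $k=d$,
are theorems of Furstenberg and of Christol. The exponent is optimal for all
$d$ and $k$. Christol's conjecture predicts that no logarithm is needed when
$f$ is globally bounded. We do not prove this, but we prove its counterpart for
generic solutions of equations with a maximal degeneration: the least number of
logarithms equals the least power of $\mathrm{lcm}(1,\dots,bn)$ required in the
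denominators of the coefficients.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $\K$ is a subfield of $\CC$. For a power series $g\in\K\ps{\x}$ in
$\x=(x_1,\dots,x_m)$ we denote by $[\x^\alpha]\,g$ the coefficient of
$\x^\alpha$, which is $0$ when an entry of $\alpha$ is negative. The
\emph{diagonal} of $g$ is
\[
\diag(g)\coloneqq\sum_{n\ge0}\big([x_1^n\cdots x_m^n]\,g\big)\,t^n\in\K\ps{t}.
\]
We say that $g$ is \emph{rational} if $g=P/Q$ for polynomials with $Q(0)=1$, and
that $f\in\K\ps{t}$ \emph{is a diagonal} if $f=\diag(g)$ for a rational $g$.
Allowing algebraic $g$ gives the same class~\cite{DL87}.

A diagonal $f\in\QQ\ps{t}$ is D-finite, that is, it solves a linear
differential equation over $\QQ(t)$. It is also \emph{globally bounded}: it
converges near $0$, and $Cf(Ct)\in\ZZ\ps{t}$ for some integer $C\ge1$. The
converse is the main problem of the subject~\cite{Christol90}.
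\begin{quote}
{\bf Christol's conjecture.} Every globally bounded D-finite series in
$\QQ\ps{t}$ is a diagonal.
\end{quote}
For hypergeometric series, Christol settled the two extreme values of the
monodromy weight. Explicit families of intermediate weight were found by
Abdelaziz, Koutschan and Maillard~\cite{AKM20}, and much larger ones by Bostan
and Yurkevich~\cite{BY22}, whose paper is our starting point.

The general evidence for the conjecture comes from geometry. Call
$L\in\mathcal D\coloneqq\K(t)[\dd/\dd t]$ a \emph{Picard--Fuchs operator of
weight $d$} if $\mathcal D/\mathcal DL$ is a subquotient of
$H^d_{\mathrm{dR}}(X/\K(t))$, with its Gauss--Manin connection, for some smooth
projective $X$ over $\K(t)$. Every irreducible operator of geometric origin in
the sense of~\cite[Ch.~II]{Andre89} is of this kind for some $d$. Here too, two
extreme cases are understood. If $d=0$, the power series solutions of $L$ are
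algebraic, and they are diagonals by Furstenberg's theorem~\cite{Furstenberg67}.
If $L$ has a solution $f\log^dt+\cdots$, with the largest possible power of the
logarithm, then $f$ is a period over vanishing tori, and it is a diagonal by a
theorem of Christol~\cite{Christol85}; see also~\cite[Ch.~IX]{Andre89}. In the
opposite direction, Harder and Kramer-Miller~\cite{HKM25} showed that the power
of $\log t$ gives a lower bound for the number of variables.

Between these extremes the solutions usually have denominators, and then they
cannot be diagonals. Put $D_n\coloneqq\mathrm{lcm}(1,\dots,n)$. Following
Fischler and Rivoal~\cite{FR17}, we attach to $f=\sum a_nt^n\in\Qb\ps{t}$ the
least $s\in\NN$ such that, for some integers $b,C\ge1$, all the numbers
$C^{n+1}D_{b(n+1)}^{\,s}\,a_n$ are algebraic integers. We call it the
\emph{denominator exponent} $\delta(f)$. They proved that $\delta(f)\le\mu-1$
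for the solutions of a geometric operator of order $\mu$.

The simplest source of such denominators is the logarithm. We define the
\emph{logarithmic grade} $\lambda(f)$ of $f\in\K\ps{t}$ as the least $r\in\NN$
such that
\begin{equation}\label{eq:log}
t^bf(t^b)=\diag\big(R(x_1,\dots,x_m)\,\log^r(1-x_1)\big)
\end{equation}
for some $b,m\ge1$ and some rational $R\in\K\ps{\x}$.\footnote{The integer $b$
plays the same role as in the definition of $\delta$; it is needed for
$\sum t^n/(2n+1)$. Both $\delta(f)$ and $\lambda(f)$ are set to $\infty$ when no
exponent works.} We will see in Lemma~\ref{lem:2} that \eqref{eq:log} amounts to
a finite formula
\begin{equation}\label{eq:sum}
a_n=\sum_{j_1,\dots,j_r\ge0}\frac{B(n,j_1,\dots,j_r)}{(j_1+1)\cdots(j_r+1)},
\end{equation}
where $B$ is a binomial sum which vanishes unless $j_1+\dots+j_r\le c(n+1)$, for
a constant $c$. It follows that $\lambda(f)=0$ exactly when $f$ is a diagonal,
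and that $\delta(f)\le\lambda(f)$.

\medskip
This raises two questions.
\begin{itemize}
\item[(i)] How many logarithms does a solution of a Picard--Fuchs equation need?
\item[(ii)] Are the denominators the only obstruction, that is, is
$\lambda(f)=\delta(f)$?
\end{itemize}
For these equations, Christol's conjecture is the case $\delta(f)=0$ of (ii).

\smallskip
Our main result gives the optimal bound in (i), for every monodromy weight.

\begin{thm}\label{thm:1}
Let $L$ be a Picard--Fuchs operator of weight $d$, let $k\in\NN$, and let
$f\in\K\ps{t}$ be non-zero. Assume that $L$ has a solution
\[
f\log^kt+f_1\log^{k-1}t+\dots+f_k,\qquad f_1,\dots,f_k\in\K(\!(t)\!).
\]
Then $\lambda(f)\le d-k$.
\end{thm}

The value $k=0$ is allowed, and $0$ may be an ordinary point. Hence every power
series solution of $L$, at any point, has logarithmic grade at most $d$. The
order of $L$ plays no role. For instance, one logarithm suffices for the periods
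of a family of curves of any genus.

Our second result shows that the bound is attained, and answers (ii) for generic
solutions.

\begin{thm}\label{thm:2}
\emph{(a)} For all $0\le k\le d$ there are $L$ and $f\in\QQ\ps{t}$ as in
Theorem~\ref{thm:1} with $\lambda(f)=\delta(f)=d-k$.

\emph{(b)} Let $L$ be a Picard--Fuchs operator of weight $d\ge1$ over $\Qb$
whose local monodromy at some point of $\PP^1$ has a Jordan block of size $d+1$.
Then, for all but finitely many $t_0\in\Qb$, the solutions $f\in\Qb\ps{t-t_0}$
of $L$ outside a proper linear subspace satisfy $\lambda(f)=\delta(f)=d$.
\end{thm}

A period over a small torus is a coefficient of an algebraic power series, which
is why Christol's theorem holds. A general cycle is not a sum of such tori. One
can still write periods as integrals of algebraic power series over cubes, as
Ayoub does~\cite{Ayoub15}, but the Taylor coefficients then appear as periods
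themselves and not as finite sums. We use Poincar\'e duality instead. We compute
the cup product by residues at finitely many points, followed by integrals of
\emph{polynomials} over simplices and cubes. Each one-dimensional integration
contributes one factor $1/(j+1)$ to \eqref{eq:sum}, and the main task is to get
by with $d-k$ of them. This is done in \S\ref{sec:general}. In
\S\ref{sec:arith} we prove Theorem~\ref{thm:2}, and we extend Furstenberg's
theorem on reductions modulo $p$ to all the series of Theorem~\ref{thm:1}.

These results do not prove Christol's conjecture, and they give no new series of
grade $0$. The proof of Theorem~\ref{thm:1} makes no use of the arithmetic of
$f$, so it cannot detect the special solutions with $\delta(f)<d-k$. For those,
it leaves question (ii) unanswered.

\section{General case}\label{sec:general}

We state the geometric form of Theorem~\ref{thm:1} in \S\ref{sec:statement} and
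illustrate it in \S\ref{sec:examples}. The lemmas are collected in
\S\ref{sec:lemmas}, and the proofs are completed in \S\ref{sec:proof3} and
\S\ref{sec:proof1}.

\subsection{Statement}\label{sec:statement}
Let $S\subset\Af^1_\CC$ be a Zariski open neighbourhood of $0$, with coordinate
$t$. Let $\cX\to S$ be a \emph{semistable family of dimension $d$}. This means
that the morphism is flat and projective, that $\cX$ is smooth of pure dimension
$d+1$, that the fibres $X_t$ are smooth for $t\ne0$, and that $X_0$ is a reduced
divisor with simple normal crossings, possibly smooth. We write $X$ for the
generic fibre and $E_i$ for the components of $X_0$. For a tuple
$I=(i_0,\dots,i_\nu)$ of distinct indices, the stratum
$E_I\coloneqq E_{i_0}\cap\dots\cap E_{i_\nu}$ is empty or smooth of dimension
$d-\nu$.

The Mayer--Vietoris spectral sequence of the covering of $X_0$ by the $E_i$
defines the \emph{weight filtration}
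$W_0\subset\dots\subset W_d=H^d(X_0,\CC)$, in which $W_w$ comes from the strata
with $\nu\ge d-w$; see~\cite{Morrison84}. Over a small disc $\Delta$ around $0$
the family retracts onto $X_0$. Hence a class $\gamma\in H^d(X_0,\CC)$ extends
uniquely to $\cX_\Delta$, and gives classes $\gamma_t\in H^d(X_t,\CC)$.

\begin{thm}\label{thm:3}
Let $\gamma\in W_w$ and $\omega\in H^d_{\mathrm{dR}}(X/\CC(t))$. The period
\[
f(t)=\int_{X_t}\gamma_t\cup\omega_t
\]
is meromorphic at $0$. If it is holomorphic there, then $\lambda(f)\le w$.
\end{thm}

\subsection{Examples}\label{sec:examples}
\begin{enumerate}
\item The classes in $W_0$ come from the points where $d+1$ components meet.
Their periods are integrals over vanishing tori, and Theorem~\ref{thm:3} with
$w=0$ is the theorem of Christol recalled above.

\item Ap\'ery's operator for $\zeta(3)$ has weight $2$ and a Jordan block of
size $3$ at the origin~\cite{BP84}. Fischler and Rivoal~\cite[\S4]{FR17} observe
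that no closed form is known for the coefficients of its solutions at the other
points of $\Qb$. By Theorem~\ref{thm:1} they are all of the form
$\sum_{i,j}B(n,i,j)/((i+1)(j+1))$. By Theorem~\ref{thm:2}, in general neither
factor of the denominator can be removed.

\item The periods of the Legendre curve $\mathcal E_z\colon y^2=x(x-1)(x-z)$ at
$z=(1-t)/2$ satisfy $(1-t^2)Y''-2tY'-Y/4=0$. The odd solution is
\begin{equation}\label{eq:Phi}
\Phi(t)\coloneqq t\;{}_2F_1\left(\left[\tfrac34,\tfrac34\right];
\left[\tfrac32\right];t^2\right)
=\sum_{n\ge0}t^{2n+1}\binom{-3/4}{n}^2\sum_{j=0}^n\frac{(-1)^j}{2j+1}\binom nj .
\end{equation}
Here $d=1$ and $k=0$, and one linear denominator appears.

\item For Christol's series ${}_3F_2([1/9,4/9,5/9];[1,1/3];t)$ we have $d=2$ and
$k=1$. The bound $\lambda\le1$ can also be read from
$n!/(1/3)_n=(3n+1)\sum_j(-1)^j\binom nj/(3j+1)$, where $(x)_n$ is the rising
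factorial. The conjecture predicts $\lambda=0$, which our theorems do not give.
\end{enumerate}

\subsection{Lemmas and Proofs}\label{sec:lemmas}
The first three lemmas concern power series. They rest on the following theorem
of Denef and Lipshitz~\cite[Thm.~6.2]{DL87}, which contains that of Furstenberg:
if $F$ is a field and $G\in F\ps{\x}$ is algebraic, then there is a rational
$R\in F\ps{\x,\x'}$ with
\begin{equation}\label{eq:DL}
[\x^\alpha]\,G=[\x^\alpha{\x'}^\alpha]\,R\qquad\text{for all }\alpha .
\end{equation}

By a \emph{binomial sum} we mean a function $B\colon\NN^\ell\to\K$ of the form
$B(\bn)=[\x^{\alpha(\bn)}]\,G$, where $G\in\K\ps{\x}$ is algebraic and $\alpha$
is an affine map with integer coefficients. We extend $B$ by zero to $\ZZ^\ell$.
The name comes from the work of Bostan, Lairez and Salvy~\cite{BLS17}, to which
the next lemma is also essentially due. If $\y$ is a block of variables, $\y^n$
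denotes the product of their $n$-th powers.

\begin{lem}\label{lem:1}
Every binomial sum can be written as
$B(\bn)=[\y_1^{n_1}\cdots\y_\ell^{n_\ell}]\,R$, with $R$ rational in $\ell$
non-empty blocks of variables. Binomial sums are closed under linear
combinations, products, integral affine substitutions, and partial summation
$\sum_{j=0}^{n_\ell}B(n_1,\dots,n_{\ell-1},j)$.
\end{lem}

\begin{proof}
By \eqref{eq:DL} we may start from a rational series $R$. We treat one variable
$x$ at a time, with a new variable $y$ at each step, using
\[
[x^{e-1}]R=[x^e]\,xR,\qquad
[x^{e-n}]R=[x^ey^n]\frac{R}{1-xy},\qquad
[x^{n+n'}]R=[x^ny^{n'}]\frac{xR(x)-yR(y)}{x-y}
\]
for $e\in\ZZ$ and $n,n'\in\NN$. The first two rules remove the negative
coefficients of $\alpha$. The third splits every exponent into constants and
single $n_i$'s. Extracting a fixed power of a variable preserves rationality,
and a factor $1/(1-y)$ adds a variable to any block. This gives the normal form,
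with blocks as large as we like.

Closure under linear combinations and substitutions follows. For products, use
disjoint sets of variables. For partial sums, divide $R$ by $1-\y_\ell^1$.
\end{proof}

Let $\cL_r(\K)$ be the set of $f=\sum a_nt^n\in\K\ps{t}$ which satisfy
\eqref{eq:sum}, for some integer $c\ge1$ and some binomial sum $B$ vanishing
unless $|\bj|\coloneqq j_1+\dots+j_r\le c(n+1)$. By Lemma~\ref{lem:1} the
$\cL_r(\K)$ form an increasing sequence of vector spaces, $\cL_0(\K)$ is the
space of diagonals, and
\begin{equation}\label{eq:shift}
t^af(t^e)\in\cL_r(\K)\ \Longrightarrow\ f\in\cL_r(\K)\qquad(a\ge0,\ e\ge1).
\end{equation}

\begin{lem}\label{lem:2}
A series $f\in\K\ps{t}$ lies in $\cL_r(\K)$ if and only if it has a
representation \eqref{eq:log}. Moreover $\cL_r(\CC)\cap\K\ps{t}=\cL_r(\K)$, and
$\delta(f)\le\lambda(f)$ if $\K\subset\Qb$.
\end{lem}

\begin{proof}
If \eqref{eq:log} holds, expanding the $r$ logarithms gives \eqref{eq:sum} with
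$B(n,\bj)=(-1)^r[x_1^{N-|\bj|-r}x_2^N\cdots x_m^N]\,R$, where $N=b(n+1)$.

Conversely, assume \eqref{eq:sum}. Write $\log^r(1-x)=\sum_qc_qx^q$ and
$1-P=(1-v_1)\cdots(1-v_r)$. In the expansion of
$\log^r(1-P)=\big(\sum_i\log(1-v_i)\big)^r$, the only term involving all the
variables is $r!\prod_i\log(1-v_i)$. Hence
\[
\frac1{(j_1+1)\cdots(j_r+1)}=\frac{(-1)^r}{r!}\sum_{q\le|\bj|+r}c_q\,
[v_1^{j_1+1}\cdots v_r^{j_r+1}y^q]\,\frac1{1-yP}.
\]
By Lemma~\ref{lem:1} we get $a_n=\sum_{q\le b(n+1)}c_q\,[\y^n\z^q]\,R_0(\y,\z)$,
with $b=c+r$ and $R_0$ rational. Let $R_1$ be obtained from $R_0$ by raising
each variable of the block $\y$ to the power $b$. Then \eqref{eq:log} holds with
$R=\y^bR_1/(1-x_1\z^1)$.

Suppose that $f\in\K\ps{t}$ satisfies \eqref{eq:log} with $R$ defined over
$\CC$. The coefficients of the numerator and the denominator of $R$ generate a
$\K$-algebra of finite type, which has a $\K$-homomorphism to a finite extension
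$\K'$ of $\K$. Applying it to \eqref{eq:log}, and then taking the normalized
trace from $\K'$ to $\K$, gives a representation over $\K$.

Finally, let $\K\subset\Qb$. The coefficient of $\x^\alpha$ in a rational series
has a denominator dividing $C^{|\alpha|+1}$ for a fixed $C$. In the non-zero
terms of \eqref{eq:sum} we have $|\alpha|=O(n+1)$ and $j_i+1\le(c+1)(n+1)$.
Therefore $\delta(f)\le r$.
\end{proof}

From now on we work over $\CC$. A holomorphic function on an open subset of a
smooth variety is called \emph{algebraic} if it is locally algebraic over the
field of rational functions, and likewise for maps and differential forms. This
property is preserved by differentiation, composition and local inversion. We
keep the word \emph{regular} for its meaning in algebraic geometry. An algebraic
holomorphic function defined on the whole of a smooth variety is regular, since
it extends meromorphically to a smooth compactification. Put
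$\Delta^*=\Delta\setminus\{0\}$.

\begin{lem}\label{lem:3}
Let $G(\bs,\bh,\bu)$ be algebraic and holomorphic in a neighbourhood of
$\{0\}\times(\Delta^*)^j\times\CC^r$ in $\CC^l\times\CC^j\times\CC^r$. Then the
Laurent coefficients $G_n(\bu)\coloneqq[\bs^n\bh^{-1}]\,G$ are polynomials, and
\[
\sum_{n\ge0}t^n\int_{[0,1]^r}G_n(\bu)\,\dd\bu\ \in\ \cL_r(\CC).
\]
\end{lem}

\begin{proof}
Write $G=\sum_{\alpha\in\NN^l}g_\alpha(\bh,\bu)\,\bs^\alpha$, and let $h$ be the
product of the variables in $\bh$. Each $g_\alpha$ is algebraic and holomorphic
on $(\Delta^*)^j\times\CC^r$. Multiplied by the leading coefficient of its
equation, it is bounded by a polynomial in $|\bu|$. By the theorems of Riemann
and Liouville, $g_\alpha$ belongs to the integral domain
$\mathcal O(\Delta^j)[1/h][\bu]$.

Let $F$ be the fraction field of this domain. Then $G\in F\ps{\bs}$ is
algebraic, and \eqref{eq:DL} shows that every real valuation of $F$ takes at
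$g_\alpha$ a value at least $-c(|\alpha|+1)$, for some integer $c$. We apply
this to the orders along the components of $\{h=0\}$ and to $-\deg_\bu$. It
follows that $\deg_\bu g_\alpha\le c(|\alpha|+1)$, and that
$\widetilde G\coloneqq h^cG(h^cs_1,\dots,h^cs_l,\bh,\bu)$ is a power series,
again algebraic. So
\[
B(n,\bj)\coloneqq[u_1^{j_1}\cdots u_r^{j_r}]\,G_n
=[\bs^n\,\bh^{c(ln+1)-1}\,u_1^{j_1}\cdots u_r^{j_r}]\,\widetilde G
\]
is a binomial sum which vanishes for $|\bj|>c(ln+1)$. Integrating each monomial
gives \eqref{eq:sum}.
\end{proof}

We turn to the family $\cX\subset\PP^M\times S$ of \S\ref{sec:statement}. The
tools are classical: Jouanolou's device~\cite{Jouanolou73}, integration over
simplices as in simplicial de Rham theory, and the expression of a trace by
iterated residues, which goes back to Grothendieck and Parshin. We arrange them
so that a stratum of dimension $j$ costs $j$ integrations.

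Choose general linear forms $\ell_0,\dots,\ell_d$ on $\PP^M$, and let
$H_a\subset\cX$ be the divisor of $\ell_a$. By Bertini's theorem,
$X_0+H_0+\dots+H_d$ has simple normal crossings near $X_0$. In particular, a
stratum $E_I$ of dimension $j$ meets $H_0\cap\dots\cap H_{j-1}$ in a finite set
$Z_I$, which avoids $H_j$ and all the $E_i$ with $i\notin I$. After shrinking
$S$, the $\ell_a$ have no common zero on $\cX$. Let
\[
\cJ\coloneqq\Big\{(x,\xi)\in\cX\times\PP^d\ :\
\xi_0\ell_0(x)+\dots+\xi_d\ell_d(x)\ne0\Big\}.
\]
This is a smooth variety, affine by the Segre embedding, and $\cJ\to\cX$ is a
bundle with fibre $\Af^d$. We write $J_I$, $J_t$ and $\cJ_\Delta$ for the
preimages of $E_I$, $X_t$ and $\cX_\Delta$. Each has the same cohomology as its
image.

For $0\le j\le d$, put $U_j\coloneqq\cX\setminus(H_0\cup\dots\cup H_j)$. View
$\Af^j$ as $\{u_0+\dots+u_j=1\}$, and let $\Sigma_j\subset\Af^j$ be the standard
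real simplex. Define
\[
\sigma_j\colon\Af^j\times U_j\to\cJ,\qquad
(\bu,x)\mapsto\Big(x,\ \Big(\frac{u_0}{\ell_0(x)}:\dots:\frac{u_j}{\ell_j(x)}
:0:\dots:0\Big)\Big).
\]
On the face $u_a=0$ the map $\sigma_j$ extends across $H_a$, and on the face
$u_j=0$ it is $\sigma_{j-1}$.

Let $\cA_I$ be the complex of germs of holomorphic forms on $\cJ$ along $J_I$.
Let $I=(i_0,\dots,i_\nu)$ and $j=d-\nu$. At a point $P\in Z_I$ we use the
coordinates $h_0,\dots,h_{j-1},s_{i_0},\dots,s_{i_\nu}$, where
$h_a=\ell_a/\ell_j$ and the $s_i$ are regular local equations of the $E_i$ with
product $t$. Let $T_P$ be the torus $|h_a|=\varepsilon$, $|s_i|=\varepsilon'$,
oriented by this order of the coordinates. For $\theta\in\cA_I[1/t]$ of degree
$d+1+j$, set
\begin{equation}\label{eq:tau}
\tau_I(\theta)\coloneqq\frac1{(2\pi\mathrm i)^{d+1}}\sum_{P\in Z_I}\
\int_{\Sigma_j\times T_P}\sigma_j^*\theta,
\qquad 0<\varepsilon'\ll\varepsilon\ll1 .
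\end{equation}
For $\varepsilon'=0$ the chain is compact and is mapped into $J_I$, so the
integral makes sense for small $\varepsilon'$. It does not depend on the radii
or on the local equations, and $\tau_I$ is alternating in $I$.

\begin{lem}\label{lem:4}
For $\theta\in\cA_I[1/t]$ of degree $d+j$, we have
$\displaystyle\tau_I(\dd\theta)=(-1)^{j+1}\sum_{i\notin I}\tau_{(i,I)}(\theta)$.
\end{lem}

\begin{proof}
If $j=0$ both sides vanish, so let $j\ge1$. By Stokes' formula,
$\tau_I(\dd\theta)$ is the alternating sum of the contributions of the faces
$u_a=0$ of $\Sigma_j$. For $a<j$, the integral of $\sigma_j^*\theta$ along this
face is a $(d+1)$-form which is holomorphic on the solid torus obtained by
filling in the circle $|h_a|=\varepsilon$. Its integral over $T_P$ is therefore
zero. Only the last face remains:
\[
\tau_I(\dd\theta)=\frac{(-1)^j}{(2\pi\mathrm i)^{d+1}}\sum_{P\in Z_I}
\int_{T_P}\varphi,\qquad
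\varphi\coloneqq\int_{\Sigma_{j-1}}\sigma_{j-1}^*\theta .
\]
Here $\varphi$ is a holomorphic form of top degree, hence closed, on
$V\setminus X_0$, where $V$ is a neighbourhood of $E_I\cap U_{j-1}$ in
$U_{j-1}$.

Consider the smooth projective curve
$\Gamma=E_I\cap H_0\cap\dots\cap H_{j-2}$. It meets $H_{j-1}$ in $Z_I$, and it
meets $E_i$ in $Z_{(i,I)}$ for $i\notin I$. Let $\Gamma^*$ be the complement of
these points. The small positive loops around them have sum zero in
$H_1(\Gamma^*)$. Take Leray tubes, first around $H_0,\dots,H_{j-2}$ inside
$E_I$, and then much thinner ones around the $E_i$ with $i\in I$. This defines a
homomorphism $H_1(\Gamma^*)\to H_{d+1}(V\setminus X_0)$. It sends the loop
around a point $P$ to $\pm T_P$. The sign is the same for all the points,
because the coordinate along $\Gamma$, which is $h_{j-1}$ or $s_i$, always
stands in the $j$-th place. Hence
\[
\sum_{P\in Z_I}\int_{T_P}\varphi
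=-\sum_{i\notin I}\ \sum_{P\in Z_{(i,I)}}\int_{T_P}\varphi
=-(2\pi\mathrm i)^{d+1}\sum_{i\notin I}\tau_{(i,I)}(\theta).\qedhere
\]
\end{proof}

Let $\cC$ be the total complex of alternating \v Cech cochains
$\theta=(\theta_I)$ with $\theta_I\in\cA_I$. In \v Cech degree $\nu=|I|-1$ its
differential is $\mathbf D=\partial+(-1)^\nu\dd$, where $\partial$ is the
\v Cech differential. On cochains of total degree $2d+1$ in $\cC[1/t]$ we put
\[
\tau(\theta)\coloneqq\sum_{\nu=0}^d(-1)^{d\nu}
\sum_{i_0<\dots<i_\nu}\tau_I(\theta_I).
\]
Let $\theta$ have total degree $2d$ and \v Cech degree $\nu$, and let
$\Xi=\sum_{i_0<\dots<i_\nu}\sum_{i\notin I}\tau_{(i,I)}(\theta_I)$. Then
$\tau(\partial\theta)=(-1)^{d(\nu+1)}\Xi$, while Lemma~\ref{lem:4} gives
$\tau((-1)^\nu\dd\theta)=-(-1)^{d(\nu+1)}\Xi$. Therefore
\begin{equation}\label{eq:closed}
\tau\circ\mathbf D=0 .
\end{equation}
A holomorphic form on $\cJ_\Delta$ gives by restriction a cochain of \v Cech
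degree $0$. On such cochains $\tau$ computes Taylor coefficients of periods.

\begin{lem}\label{lem:5}
Let $\theta$ be a holomorphic $2d$-form on $\cJ_\Delta$. For small $t\ne0$, let
$f(t)$ be the integral over $X_t$ of the class of $\theta$ in
$H^{2d}(J_t,\CC)=H^{2d}(X_t,\CC)$. Then $f$ is holomorphic at $0$, and
\[
[t^n]\,f=\pm(2\pi\mathrm i)^d\,\tau\big(\theta\wedge\dd t/t^{n+1}\big),
\]
with a sign depending only on $d$.
\end{lem}

\begin{proof}
Only the points $P\in X_0\cap H_0\cap\dots\cap H_{d-1}$ occur in $\tau$, and the
coordinates there are $h_0,\dots,h_{d-1},t$. Let $T_{P,t}\subset X_t$ be the
torus $|h_a|=\varepsilon$ near $P$. For a holomorphic $2d$-form $\psi$ on $J_t$,
put $\Lambda_t(\psi)=\sum_P\int_{\Sigma_d\times T_{P,t}}\sigma_d^*\psi$. The
function $t\mapsto\Lambda_t(\theta)$ is holomorphic at $0$, and by Cauchy's
formula its $n$-th coefficient is
$(2\pi\mathrm i)^d\tau(\theta\wedge\dd t/t^{n+1})$. It remains to prove that
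$\Lambda_t=\pm\int_{X_t}$ for small $t\ne0$.

The tori $T_{P,t}$ surround all the points of
$X_t\cap H_0\cap\dots\cap H_{d-1}$. The proof of Lemma~\ref{lem:4}, carried out
inside $X_t$ and without any $E_i$, shows that $\Lambda_t$ vanishes on exact
forms. As $J_t$ is Stein, $\Lambda_t$ is a linear form on $H^{2d}(X_t,\CC)$. It
is enough to test it on one non-zero class of each connected component $X'$ of
$X_t$.

Normalize $\sum\xi_a\ell_a=1$. Then $\sum\xi_a\,\dd\ell_a$ is a connection form
for the pull-back of $\mathcal O(-1)$ to $J_t$. Its curvature
$\varpi=\sum\dd\xi_a\wedge\dd\ell_a$ represents $\pm2\pi\mathrm i$ times the
hyperplane class, so $\int_{X'}\varpi^d=\pm(2\pi\mathrm i)^d\deg X'$. On the
other hand, $\sigma_d^*\varpi=\sum_{a<d}\dd u_a\wedge\dd h_a/h_a$, and
$\Sigma_d$ has volume $1/d!$. So each of the $\deg X'$ tori in $X'$ contributes
the same number $\pm(2\pi\mathrm i)^d$ to $\Lambda_t(\varpi^d)$. All these signs
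depend only on $d$.
\end{proof}

The last lemma is where the weight enters. We say that a germ in $\cA_I$ has
\emph{depth $e$} if it equals $\int_{[0,1]^e}\Theta$, where $\Theta$ is an
algebraic holomorphic form on a neighbourhood of $\CC^e\times J_I$ in
$\CC^e\times\cJ$. The germs of depth $e$ form a vector space which contains
those of smaller depth. Depth is preserved by restriction to a smaller stratum
and by exterior product with a regular form.

\begin{lem}\label{lem:6}
Let $\eta$ be a closed holomorphic $d$-form on $\cJ_\Delta$ whose class lies in
$W_w$, and let $k=d-w$. Then $\eta$ is cohomologous in $\cC$ to a cocycle whose
component of \v Cech degree $\nu$ is zero for $\nu<k$ and has depth $\nu-k$ for
$\nu\ge k$.
\end{lem}

\begin{proof}
We first build an algebraic homotopy, by the usual construction of tubular
neighbourhoods. Embed $\cJ$ as a closed subvariety of some $\CC^N$. If
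$Y\subset\CC^N$ is a smooth closed subvariety, its tangent bundle has a regular
complement in $Y\times\CC^N$, because $Y$ is affine. The map
$(y,v)\mapsto y+v$ sends a neighbourhood of the zero section of this complement
biholomorphically onto a neighbourhood of $Y$. Inverting it gives an algebraic
holomorphic retraction $\rho_Y$ onto $Y$. With $\rho=\rho_{J_I}$, the map
\[
g(v,x)\coloneqq\rho_\cJ\big(vx+(1-v)\rho(x)\big)
\]
is algebraic and holomorphic on a neighbourhood of $\CC\times J_I$ in
$\CC\times\cJ$. It satisfies $g(1,x)=x$ and $g(0,x)=\rho(x)$, and $g(v,x)=x$ for
$x\in J_I$. Hence the operator $\kappa\theta=\int_{[0,1]}g^*\theta$ on $\cA_I$
sends depth $e$ to depth $e+1$, and
\begin{equation}\label{eq:homotopy}
\theta=\rho^*(\theta|_{J_I})+\kappa\,\dd\theta+\dd\,\kappa\theta .
\end{equation}

By \eqref{eq:homotopy}, restriction from $\cA_I$ to the holomorphic forms on the
Stein manifold $J_I$ is a quasi-isomorphism. So $\cC$ computes $H^*(X_0,\CC)$,
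and its filtration by \v Cech degree gives the Mayer--Vietoris spectral
sequence. By the definition of $W_w$, the form $\eta$ is cohomologous to a
cocycle $\eta^k+\dots+\eta^d$, where $\eta^\nu$ has \v Cech degree $\nu$.

We now correct the components in increasing order of $\nu$. Assume that those
before $\eta^\nu$ have the required depth. The cocycle condition reads
$\dd\eta^\nu=\pm\partial\eta^{\nu-1}$. Thus $\dd\eta^\nu_I$ is zero if $\nu=k$,
and has depth $\nu-k-1$ otherwise. In both cases $\kappa\,\dd\eta_I^\nu$ has
depth $\nu-k$.

The restriction to $J_I$ of a germ of depth $e$ is regular. Indeed, the
restriction of $\Theta$ to $\CC^e\times J_I$ is algebraic and everywhere
holomorphic, hence regular, and in particular polynomial in the variables of
integration. So $\eta_I^\nu|_{J_I}$ is a holomorphic form with regular
differential. On a smooth affine variety, the inclusion of regular forms into
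holomorphic forms is a quasi-isomorphism~\cite{Grothendieck66}. We can therefore
write $\eta_I^\nu|_{J_I}=\beta_I+\dd\chi_I$, with $\beta_I$ regular and $\chi_I$
holomorphic. Then \eqref{eq:homotopy} gives
\[
\eta_I^\nu=\big(\rho^*\beta_I+\kappa\,\dd\eta_I^\nu\big)+\dd\zeta_I,
\qquad \zeta_I\coloneqq\rho^*\chi_I+\kappa\eta_I^\nu .
\]
Subtract $(-1)^\nu\mathbf D\zeta$ from the cocycle. This replaces $\eta_I^\nu$
by the term in parentheses, which has depth $\nu-k$. The only other component
that changes is $\eta^{\nu+1}$, so the induction continues.
\end{proof}

\subsection{Proof of Theorem \ref{thm:3}}\label{sec:proof3}
The generic fibre of $\cJ$ is affine and has the same de Rham cohomology as $X$.
We shrink $S$ around $0$ and multiply $\omega$ by a power of $t$, which is
harmless by \eqref{eq:shift}. Then $\omega$ is represented by a regular $d$-form
on $\cJ$, still written $\omega$, with $\dd\omega\wedge\dd t=0$. So the forms
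\[
\Omega_n\coloneqq\omega\wedge\dd t/t^{n+1}
\]
are closed. Since $\cJ_\Delta$ is Stein, $\gamma$ is represented by a closed
holomorphic form $\eta$. By Lemma~\ref{lem:5}, the period $f$ is holomorphic at
$0$ and $[t^n]f=\pm(2\pi\mathrm i)^d\,\tau(\eta\wedge\Omega_n)$.

Multiplication on the right by $\Omega_n$ commutes with $\mathbf D$. By
\eqref{eq:closed} we may therefore replace $\eta$ by the cocycle $(\eta_I)$ of
Lemma~\ref{lem:6}, which does not depend on $n$. It is enough to show, for each
$I$, that
\[
\sum_{n\ge0}\tau_I(\eta_I\wedge\Omega_n)\,t^n\in\cL_w(\CC).
\]

Let $j=d-\nu$ be the dimension of $E_I$. If $j>w$, then $\eta_I=0$. Otherwise
$\eta_I$ has depth $e=\nu-(d-w)=w-j$, and we can write
$\eta_I\wedge\omega\wedge\dd t=\int_{[0,1]^e}\Theta$ as in the definition of
depth. Fix $P\in Z_I$. The pull-back of $\Theta$ by
$\mathrm{id}\times\sigma_j$ has top degree, so near $P$ it equals
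$G\,\dd\mathbf v\wedge\dd\bu\wedge\dd\bh\wedge\dd\bs$. The function $G$ is
algebraic, and it is holomorphic in a neighbourhood of the set where
$\mathbf v\in\CC^e$, $\bu\in\Af^j$, $\bh\in(\Delta^*)^j$ and $\bs=0$. Since $t$
is the product of the $s_i$, the contribution of $P$ to \eqref{eq:tau} is
\[
\pm\int_{[0,1]^e\times\Sigma_j}[\bs^n\bh^{-1}]\,G\ \dd\mathbf v\,\dd\bu ,
\]
with a sign independent of $n$. A polynomial parametrization of $\Sigma_j$ by
$[0,1]^j$ turns this into an integral over a cube of dimension $e+j=w$.
Lemmas~\ref{lem:3} and~\ref{lem:2} finish the proof. \qed

\subsection{Proof of Theorem \ref{thm:1}}\label{sec:proof1}
By Lemma~\ref{lem:2} we may take $\K=\CC$. We may also assume that $X$ has pure
dimension $d$. Indeed, a component of larger dimension can be replaced by a
smooth linear section, and one of smaller dimension by its product with a
projective space. In both cases the old $H^d$ injects into the new one.

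By the semistable reduction theorem~\cite{KKMS73}, after a substitution
$t\mapsto t^e$ the variety $X$ is the generic fibre of a semistable family. The
substitution preserves the shape of the given solution, up to the factor $e^k$,
and it is harmless by \eqref{eq:shift}.

The Gauss--Manin connection has regular singularities, so the formal solutions
of $L$ converge. It is semisimple~\cite[Thm.~4.2.6]{Deligne71}, so
$\mathcal D/\mathcal DL$ is a direct summand of
$H^d_{\mathrm{dR}}(X/\CC(t))$. Let $\omega$ be the image of $1$. A solution $y$
of $L$ is a horizontal linear form on this summand, which we extend by zero on a
fixed complement. By Poincar\'e duality we obtain a flat section $\gamma^y$ of
the local system $H^d(X_t,\CC)$, with
$y=\int_{X_t}\gamma^y_t\cup\omega_t$. The map $y\mapsto\gamma^y$ commutes with
monodromy.

Let $N$ be the logarithm of the unipotent monodromy around $0$, and let $y$ be
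the given solution. Then $N^ky$ is a non-zero multiple of $f$, and $Nf=0$. Hence
$\gamma^f\in\ker N\cap\operatorname{im}N^k$. This space lies in the part of
weight at most $d-k$ of the limit mixed Hodge structure $H^d_{\lim}$. By the
Clemens--Schmid theorem~\cite{Clemens77,Morrison84}, the map
$H^d(X_0)\to H^d_{\lim}$ is a morphism of mixed Hodge structures with image
$\ker N$. Such morphisms are strict for the weight filtration, so $\gamma^f$
comes from a class in $W_{d-k}$. Theorem~\ref{thm:3} now gives
$\lambda(f)\le d-k$. \qed

\section{Denominators and logarithmic grade}\label{sec:arith}

\subsection{Cases of equality}
Theorem~\ref{thm:1} and Lemma~\ref{lem:2} have the following immediate
consequence.

\begin{coro}\label{coro:1}
In Theorem~\ref{thm:1}, assume that $\K\subset\Qb$. Then
$\delta(f)\le\lambda(f)\le d-k$.
\end{coro}

For a family of curves of genus $g$ this gives $\delta(f)\le1$, where the bound
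of~\cite{FR17} is $2g-1$. To prove Theorem~\ref{thm:2}, it remains to bound
$\delta$ from below.

\begin{proof}[Proof of Theorem~\ref{thm:2}\,(a)]
Let $w=d-k$, let $F={}_2F_1([1/2,1/2];[1];t)$, and let $\Phi$ be as in
\eqref{eq:Phi}. Let $L$ be the minimal operator of the class in $H^d$ of the
product of the forms $\dd x/y$ on
$\mathcal E_t^{\,k}\times\mathcal E_{(1-t)/2}^{\,w}$. The Legendre equation has
a solution $F\log t+F_1$ with $F_1\in\QQ\ps{t}$. So $L$ annihilates
$(F\log t+F_1)^k\Phi^w$, and Theorem~\ref{thm:1} applies to $f=F^k\Phi^w$. We
show that $\delta(f)\ge w$.

Let $p\equiv1\bmod4$ be a prime, and let $2n+1=p^e$. We have
\[
[t^{2n+1}]\,\Phi=\frac{\big(3\cdot7\cdots(4n-1)\big)^2}{4^n\,(2n+1)!}.
\]
The number $4i-1$ is divisible by $p^a$ exactly when
$i\equiv(3p^a+1)/4\bmod p^a$. For $1\le a\le e$ this happens for
$(p^{e-a}-1)/2$ values of $i\in\{1,\dots,n\}$, and for $a>e$ it never happens.
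The valuation of $(p^e)!$ is $\sum_{a=1}^ep^{e-a}$. Hence the coefficient of
$t^{p^e}$ in $\Phi$ has valuation $-e$.

For $\varrho<1$, the Gauss norm $\|\sum g_nt^n\|_\varrho=\sup|g_n|_p\,\varrho^n$
is multiplicative. Take $\varrho=1-p^{-e}$. Then $\|F\|_\varrho=1$ and
$\|\Phi\|_\varrho\ge p^e/4$, so $\|f\|_\varrho\ge(p^e/4)^w$. Now let
$s=\delta(f)$, and take $p$ large. Then $|[t^n]f|_p\le(b(n+1))^s$ for all $n$,
so that $\|f\|_\varrho=O(p^{es})$ as $e\to\infty$. Therefore $s\ge w$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:2}\,(b)]
We use the link between local monodromy and $p$-curvature due to
Katz~\cite{Katz70}. Let $Y'=AY$ be the companion system of $L$, and let $Q$ be a
common denominator of the entries of $A$. Define $A_n$ by $Y^{(n)}=A_nY$, so
that $A_{n+1}=A_n'+A_nA$. The entries of $Q^nA_n$ are polynomials of degree at
most $cn$, for some $c$.

Reduce modulo a prime ideal above a large prime $p$. Leibniz's rule gives
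$A_{n+p}\equiv A_nA_p$. Hence the reduction $\Psi$ of $A_{dp}$ is the $d$-th
power of the $p$-curvature $A_p$, and it satisfies $\Psi'=A\Psi-\Psi A$.

We claim that $\Psi\ne0$. The point with the large Jordan block is regular
singular, with rational exponents. After a ramified substitution and a rational
change of basis, the system takes there the form $z\,\dd Y/\dd z=M(z)Y$, with
$M(0)$ nilpotent and $M(0)^d\ne0$. The $p$-curvature of this system, for the
derivation $z\,\dd/\dd z$, has the value $M(0)^p-M(0)=-M(0)$ at $z=0$. For large
$p$, the two operations only conjugate the $p$-curvature and multiply it by a
non-zero function. This proves the claim.

By its differential equation, $\Psi$ vanishes to an order divisible by $p$ at
every point where $Q\ne0$. As $Q^{dp}\Psi$ has degree at most $cdp$, the matrix
$\Psi$ has at most $cd$ zeros among these points.

Let $t_0\in\Qb$ with $Q(t_0)\ne0$. The solutions at $t_0$ with $\delta<d$ form a
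linear subspace. Call $t_0$ exceptional if this subspace is not proper. In that
case all the entries of the fundamental matrix $\sum A_n(t_0)(t-t_0)^n/n!$ have
$\delta<d$. For large $p$, the integer $D_{b(dp+1)}$ has valuation $1$, while
$(dp)!$ has valuation $d$. Hence $\Psi$ vanishes at the reduction of $t_0$.
Finitely many distinct points stay distinct modulo large primes, so there are at
most $cd$ exceptional points. At the other points, Corollary~\ref{coro:1} gives
$\delta(f)=\lambda(f)=d$ outside a proper subspace.
\end{proof}

\subsection{Reduction modulo $p$}
Furstenberg~\cite{Furstenberg67} proved that diagonals are algebraic modulo $p$.
Denef and Lipshitz~\cite{DL87} proved that the coefficients of a rational series
in $\ZZ_p\ps{\x}$ form a $p$-automatic array modulo every power of $p$. The
series of Theorem~\ref{thm:1} cannot in general be reduced modulo $p$, but both
results carry over to the leading $p$-adic digits of their coefficients.

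\begin{coro}\label{coro:2}
In Theorem~\ref{thm:1}, let $f=\sum a_nt^n\in\QQ\ps{t}$ and $w=d-k$. There is an
integer $b$ such that the following holds for all but finitely many primes $p$.
Let $q(n)$ be the largest power of $p$ not exceeding $b(n+1)$. Then the numbers
$q(n)^wa_n$ lie in $\ZZ_p$, and they form a $p$-automatic sequence modulo every
$p^s$. In particular, $\sum q(n)^wa_nt^n$ is algebraic modulo $p$.
\end{coro}

\begin{proof}
Write $a_n$ as in \eqref{eq:sum} with $r=w$, and choose $b$ so that
$j_i+1\le b(n+1)$ in all the non-zero terms. For almost all $p$, the binomial
sum $B$ is extracted from a rational series over $\ZZ_p$, so it is $p$-automatic
modulo $p^s$. We have
\[
q(n)^wa_n=\sum_{\bj}B(n,\bj)\prod_{i=1}^w\frac{q(n)}{j_i+1}.
\]
Since $j_i+1<p\,q(n)$, each quotient lies in $\ZZ_p$. It vanishes modulo $p^s$
unless $j_i+1=u\,q(n)/p^a$, with $0\le a<s$ and with $u<p^s$ prime to $p$. In
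that case it equals $p^a/u$.

Modulo $p^s$, the sum thus runs over a fixed finite set of tuples of pairs
$(a,u)$. The function $q(n)$ is first-order definable in
$\langle\NN,+,V_p\rangle$, where $V_p(n)$ is the largest power of $p$ dividing
$n$. By the B\"uchi--Bruy\`ere theorem~\cite{BHMV94}, the sets definable in this
structure are exactly the $p$-automatic ones. So each term is $p$-automatic in
$n$, and so is the sum. The last assertion follows from Christol's theorem on
automatic sequences~\cite{Christol79}.
\end{proof}

The exact exponent matters here. If $w$ is replaced by any integer larger than
$\delta(f)$, the sequence is eventually zero modulo $p^s$ for almost all $p$,
and the statement says nothing. For the series $\Phi$, with $w=1$ and large
$p\equiv1\bmod4$, the proof of Theorem~\ref{thm:2}\,(a) shows that the sequence
is non-zero modulo $p$ at every power of $p$.

\end{document}
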